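# On the order of finite simple groups acting on closed 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We determine the exponent in the four-dimensional analogue, for simple groups, of the Hurwitz bound. Let a finite nonabelian simple group $G$ act locally linearly on a closed orientable 4-manifold with nonzero Euler characteristic, whose total Betti number over every field is at most $\beta$. Then $|G|\le C\beta^3$ for an absolute constant $C$. This is best possible up to the constant: for every prime $p\equiv 5 \pmod 8$, the group ${\rm PSL}(2,p)$ acts smoothly on such a manifold with $\beta=O(p)$. Among manifolds with trivial first homology, the least second Betti number for an action of these groups is $p^{2+o(1)}$, so a linear bound fails in that class as well.*

## 1. Introduction

This paper compares the order of a finite simple group acting on a 4-manifold with the size of the homology of the manifold. Manifolds are closed, connected and orientable, and actions are *faithful* and *locally linear*. Simple groups are finite and nonabelian, so their actions preserve the orientation. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. We put
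$$\beta(M)=\max_\ell \sum_i \dim H_i(M;\mathbb F_\ell),$$
where $\ell$ runs over all primes.

In dimension two the comparison is Hurwitz's bound $84(g-1)$. Xiao [X] proved a linear bound for automorphism groups of complex surfaces of general type, and Chen [Ch] studied bounds of this kind for cyclic actions on smooth 4-manifolds. Mecchia and Zimmermann [MZ2] determined the simple groups acting homologically trivially on 4-manifolds with trivial first homology. They observed that without homological triviality every finite group occurs. For arbitrary actions the problem is therefore a quantitative one: how large can a simple group be for given Betti numbers? Our answer is the following.

**Theorem.** *A simple group acting on a 4-manifold $M$ with $\chi(M)\neq0$ has order at most $C\beta(M)^3$. Up to the value of $C$, this bound is attained by infinitely many of the groups ${\rm PSL}(2,p)$.*

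We discuss three cases, beginning with the one that was known.

**I. Homologically trivial actions**

Here there is a finite list. It rests on work of McCooey [Mc] for $b_2\ge3$, of Wilczyński [W] and Hambleton and Lee [HL] for $b_2=1$, and on [MZ1] for $b_2=0$.

**Theorem 1.** ([MZ2]) *If $H_1(M)=0$, then a simple group acting homologically trivially on $M$ is $\mathbb A_5$, $\mathbb A_6$ or ${\rm PSL}(2,7)$.*

Any other simple group acting on such a manifold embeds in ${\rm GL}(b_2(M),\mathbb Z)$, which bounds its order by a function of factorial growth. The Jordan-type theorems of Mundet i Riera [Mu], of Mundet i Riera and Sáez-Calvo [MS], and of Csikós, Pyber and Szabó [CPS] show more generally that only finitely many simple groups act on a given closed manifold. They too pass to the kernel of the action on homology, and estimate its index by Minkowski's theorem.

**II. Arbitrary actions, nonzero Euler characteristic**

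The two halves of the Theorem are as follows.

**Theorem 2.** *If a simple group $G$ acts on a 4-manifold $M$ with $\chi(M)\ne0$, then $|G|\le C\beta(M)^3$.*

**Theorem 3.** *For every prime $p\equiv5\pmod 8$ with $p\geq 13$, the group ${\rm PSL}(2,p)$, of order $p(p^2-1)/2$, acts smoothly on a 4-manifold $M$ with $\chi(M)=4p$ and $\beta(M)\le Cp$.*

The proof of Theorem 2 uses the classification of the finite simple groups. The examples in Theorem 3 come from a near cancellation between the two maximal tori of ${\rm PSL}(2,p)$. The difficulty is to keep the homology small at all primes simultaneously. The construction proceeds prime by prime, in the spirit of Oliver and Segev [OS], and ends with a version of Roiter's lemma [CR, §31].

**III. Arbitrary actions, trivial first homology**

For the manifolds of Theorem 1 we have $\beta(M)=\chi(M)=b_2(M)+2$, so Theorem 2 gives $|G|\le C(b_2(M)+2)^3$. For the groups of Theorem 3 we find the growth in this class almost exactly.

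**Theorem 4.** *Let $p\equiv5\pmod8$ be a prime with $p\geq 13$.*

*i) ${\rm PSL}(2,p)$ acts smoothly on a 4-manifold $M$ with $H_1(M)=0$ and $b_2(M)\le Cp^2$.*

*ii) If $p$ is large and ${\rm PSL}(2,p)$ acts on a 4-manifold $M$ with $H_1(M)=0$, then $b_2(M)\ge cp^2/\log\log p$.*

Thus no linear bound of Hurwitz type holds even when $H_1(M)=0$. The optimal exponent for all simple groups in this smaller class lies between $3/2$ and $3$; we do not determine it. Nor do we decide whether a linear bound holds for simply connected manifolds.

## 2. Proof of Theorem 2

In this section a simple group $G$ acts on $M$, with $\chi=\chi(M)\neq0$ and $\beta=\beta(M)$. The fixed point set $M^g$ of a nontrivial element is a disjoint union of points and closed surfaces. If $g$ has prime order $\ell$, the total mod $\ell$ Betti number of $M^g$ is at most $\beta$, by Smith theory [B]. We write
$$\lambda(g)=\chi(M^g).$$
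By the Lefschetz formula, $\lambda$ is the virtual character of $\sum(-1)^iH^i(M;\mathbb C)$. Put $J=3600$.

**Lemma 1.** *i) Every isotropy group $G_x$ has an abelian normal subgroup $A_x$ of rank at most two and index at most $J$. Every subgroup of odd order of $G_x$ is abelian of rank at most two.*

*ii) If $u\in G_x$ has odd prime order, the normalizer of $\langle u\rangle$ in $G_x$ induces on $\langle u\rangle$ a group of automorphisms of order dividing four.*

*Proof.* i) The group $G_x$ embeds in ${\rm SO}(4)$, a double cover of ${\rm SO}(3)\times{\rm SO}(3)$. A finite subgroup of ${\rm SO}(3)$ has a cyclic normal subgroup of index at most 60, and is cyclic if its order is odd. The preimage of a product of two cyclic groups lies in a maximal torus.

ii) The induced group permutes freely the two or four distinct nontrivial eigenvalues of $u$. ∎

Part ii) is a local form of the observation on metacyclic groups in [MZ2, Lemma 3]. Combined with the classical count of orbit types, it gives two divisibility properties.

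**Lemma 2.** *i) Suppose that $\lambda(g)\neq0$, and let $P$ be an $\ell$-subgroup of $C_G(g)$ of exponent $e$. There is a point $x\in M^g$ such that $[P:P_x]$ divides $\lambda(g)$. Here $|P_x|\le e^2$ if $\ell$ is odd, and $|P_x|\le Je^2$ if $\ell=2$.*

*ii) Let $u$ have odd prime order $p$ and be conjugate to $u^{a^2}$ for all $a\in\mathbb F_p^*$. Then $p-1$ divides $8\lambda(u)$.*

*Proof.* Let $K$ normalize $\langle g\rangle$. The decomposition of $M^g$ by orbit types expresses $\lambda(g)$ as an integral combination of the indices $[K:K_x]$, $x\in M^g$ (see [TD, Chapter IV]).

For i), take $K=P$ and choose $x$ with $P_x$ of maximal order. The bounds on $|P_x|$ follow from Lemma 1.

For ii), take $K=N_G(\langle u\rangle)$. It induces on $\langle u\rangle$ a group of order divisible by $(p-1)/2$. By Lemma 1 ii), every $4[K:K_x]$ is divisible by $(p-1)/2$. ∎

Let $g$ have prime order. We call a point $x\in M^g$ *marked for $g$* if it is isolated in $M^g$, or if some element of $C_G(g)$ fixes $x$ and acts with order at least seven on the component of $M^g$ through $x$.

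**Lemma 3.** *i) At most $C\beta$ points are marked for $g$.*

*ii) Let $P\cong(\mathbb Z_p)^2$, with $p>J$, fix a point $x$. Let $1\neq v\in P$, and suppose that $m$ elements of $P$ are conjugate to $v$ in $G$. Then $P\subset A_x$ and*
$$m\,|C_G(v)|\le C\beta\,|A_x|.$$

*Proof.* i) By the Smith inequality it suffices to bound the number of marked points on a surface component $F$ by a constant times its total Betti number. Passing to the orientation cover and to a subgroup of index at most two, we may assume that a finite group $K$ acts faithfully on the oriented surface $F$, preserving the orientation. We must count the points with isotropy of order at least seven.

There are at most two such points on a sphere and none on a torus. In higher genus, suppose that they form $k$ orbits. The Riemann–Hurwitz formula gives
$$|\chi(F)|\ge |K|\max(1/42,\;6k/7-2)\ge k|K|/100,$$
while the number of points is at most $k|K|/7$.

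ii) Since $p>J$, we have $P\subset A_x$. The noncyclic group $P$ cannot fix a surface pointwise, so $x$ is marked for every nontrivial element of $P$. Count the pairs $(y,w)$ in which $y$ lies in the orbit of $x$, $w$ is conjugate to $v$, and $y$ is marked for $w$. By i),
$$m\,[G:G_x]\le C\beta\,[G:C_G(v)].\qquad\blacksquare$$

We now apply the classification. Finitely many groups can be absorbed in the constant. For $G=\mathbb A_m$ the exponent of $G$ is at most ${\rm lcm}(1,\dots,m)\le3^m$. Lemma 2 i), applied to $g=1$ and all Sylow subgroups, gives $|G|\le J9^m|\chi|$. Hence $|G|\le C\beta^2$.

Let $G$ be of Lie type in characteristic $p$, with Sylow $p$-subgroup $U$. For the Suzuki and Ree groups, $U$ has bounded exponent and $|G|\le|U|^3$, so Lemma 2 i) suffices. In the other cases let $q$ be the field parameter, and let $N$ and $r$ be the number of positive roots and the rank of the ambient root system. With $D=2N+r$ we have
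$$|U|=q^N,\qquad |G|\le Cq^D.$$
The adjoint representation shows that $U$ has exponent less than $pD$. Hence $\beta\ge q^N/(Jp^2D^2)$, and
$$\beta^3\ge c\,|G|\,\frac{q^{N-r}}{p^6D^6}.$$
The last fraction is bounded below if $N-r\ge6$. It is also bounded below if $p$ is bounded.

We may therefore assume that $p$ exceeds a large absolute constant and that $G$ has one of the types
$$A_1,\quad A_2,\quad {}^2A_2,\quad B_2,\quad A_3,\quad {}^2A_3,\quad G_2.$$
Now $U$ has exponent $p$. Every element of order $p$ lies in a homomorphic image of ${\rm SL}(2,p)$ (see [PST]), so Lemma 2 ii) applies to it. The next lemma uses this to gain a factor $p$.

**Lemma 4.** *We have $\beta\ge cq^N/p$. If no subgroup $(\mathbb Z_p)^2$ has a fixed point, then $\beta\ge cq^N$.*

*Proof.* Let $\psi$ be a nondegenerate linear character of $U$. An irreducible character of $G$ whose restriction to $U$ contains $\psi$ has degree at least $cq^N$. Indeed, for the group of adjoint type, which contains $G$ with index at most four, these are the constituents of the Gelfand–Graev character. Their degrees are $[G^*:C_{G^*}(s)]_{p'}\,|C_{G^*}(s)|_p$, with $s$ semisimple in the dual group $G^*$ [Ca, Chapter 8], and these numbers are at least $cq^N$.

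If such a character occurs in $H^*(M;\mathbb C)$, we are done. Otherwise
$$\chi=-\sum_{1\ne u\in U}\lambda(u)\overline{\psi(u)}.$$
On the nontrivial elements of a subgroup of order $p$, the function $\lambda$ is constant and the values of $\psi$ sum to $p-1$ or $-1$. So $\chi$ is an integral combination of the numbers $\lambda(u)$, and $p-1$ divides $8\chi$ by Lemma 2 ii). By Lemma 2 i), $q^N/|U_x|$ also divides $\chi$ for some $x$. Therefore
$$\beta\ge|\chi|\ge \frac{(p-1)q^N}{8|U_x|}.$$
We have $|U_x|\le p^2$ in general, and $|U_x|\le p$ under the additional hypothesis. ∎

Write $q=p^f$. Lemma 4 proves Theorem 2 whenever $f(N-r)\ge3$. This leaves the groups ${\rm PSL}(2,q)$, ${\rm PSp}(4,p)$, ${\rm PSL}(3,q)$ and ${\rm PSU}(3,q)$. For each of them we show that $\beta\ge cq^N$, which suffices because $r\le N$.

**Lemma 5.** *If $G={\rm PSL}(2,q)$ then $\beta\ge cq$. If $G={\rm PSp}(4,p)$ then $\beta\ge cp^4$.*

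*Proof.* By Lemma 4 we may assume that a subgroup $P\cong(\mathbb Z_p)^2$ fixes a point $x$. Then $A_x=P\times A'$, where $A'$ has order prime to $p$. We apply Lemma 3 ii).

In ${\rm PSL}(2,q)$ there are two classes of elements of order $p$, and their centralizers have order $q$. So $A'=1$, and we can take $m\ge(p^2-1)/2$. This gives $\beta\ge cq$.

In ${\rm PSp}(4,p)$ the elements of order $p$ are transvections, elements of Jordan type $(2,2)$, and regular elements. We use the description of their centralizers in [Sr]. The centralizer of a regular element has order $p^2$ and contains a transvection. So either $P$ contains a transvection, or all its nontrivial elements have type $(2,2)$.

Suppose that $P$ contains a transvection $v$. Then $C_G(v)$ is an extension of a group of order $p^3$ by ${\rm SL}(2,p)$. Hence $|C_G(v)|\ge cp^6$ and $|A'|\le p+1$. Since $m\ge(p-1)/2$, we obtain $\beta\ge cp^4$.

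In the other case there are two classes to consider, so we can choose $v$ with $m\ge(p^2-1)/2$. We have
$$C_G(v)=E\rtimes \big({\rm O}^\pm(2,p)/\{\pm1\}\big),$$
where $E$ is the three-dimensional space of binary quadratic forms. Thus $P\subset E$ and $|C_G(v)|\ge cp^4$. A rotation different from $\pm1$ fixes only a line in $E$, so $|A'|\le2$. Again $\beta\ge cp^4$. ∎

**Lemma 6.** *If $G={\rm PSL}(3,q)$ or ${\rm PSU}(3,q)$, then $\beta\ge cq^3$.*

*Proof.* We use the following facts from the character tables [SF]. A nontrivial irreducible character of degree less than $q^3/4$ has degree at least $q^2-q$. Its values have modulus at most three on regular elements, semisimple or unipotent, and at most $q+1$ on transvections.

Suppose that $\beta<q^3/4$, and let $k$ be the multiplicity of the trivial character in $\lambda$. Then
$$|\lambda(g)-k|\le C\beta/q^2\ \text{ for regular } g,\qquad |\lambda(z)-k|\le C\beta/q\ \text{ for transvections } z. \tag{1}$$

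We first bound $k$. Let $L\subset G$ be the image of ${\rm GL}(2,q)$, respectively ${\rm GU}(2,q)$. It contains a cyclic maximal torus $\langle t\rangle$ of order $q^2-1$ or $(q^2-1)/3$. Let $\langle t_1\rangle,\dots,\langle t_a\rangle$ be the distinct conjugates of this torus in $L$, with $t_i$ conjugate to $t$. Then $a\ge q^2/3$. All these tori contain an element $g$ of prime order in the center of $L$, so $M^{t_i}\subset M^g$.

The fixed point sets of the elements $t_i^{60}$ are pairwise disjoint. Indeed, if two of these elements fix $x$, their $J!$-th powers lie in $A_x$ and commute. For large $q$ these powers are regular, with centralizers the respective tori, so the tori coincide.

Let $F$ be a component of $M^g$. If some $t_i^{60}$ fixes $F$ pointwise, then $F$ meets no $M^{t_j}$ with $j\neq i$. Moreover $|\chi(F\cap M^{t_i})|$ is at most the total Betti number of $F$, by the Lefschetz formula. Otherwise every point of every $F\cap M^{t_i}$ is marked for $g$. By Lemma 3 i) and the Smith inequality,
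$$a|\lambda(t)|=\sum_i|\chi(M^{t_i})|\le C\beta .$$
Together with (1), this gives $|k|\le C\beta/q^2$. Hence
$$|\lambda(u)|\le C\beta/q^2,\qquad|\lambda(z)|\le C\beta/q$$
for regular unipotent elements $u$ and transvections $z$.

If $\lambda$ vanishes on $U\setminus\{1\}$, then $q^3$ divides $\chi$, contrary to $\beta<q^3/4$. So some $\lambda(u)$ or $\lambda(z)$ is nonzero. The Sylow $p$-subgroups of $C_G(u)$ and $C_G(z)$ have orders $q^2$ and $q^3$. The two parts of Lemma 2 then give
$$|\lambda(u)|\ge\frac{q^2(p-1)}{8p^2}\ge \frac q{16}\qquad\text{or}\qquad|\lambda(z)|\ge\frac{q^3(p-1)}{8p^2}\ge\frac{q^2}{16}.$$
In both cases $\beta\ge cq^3$. ∎

Theorem 2 is now proved.

## 3. Proof of Theorem 3

Let $G={\rm PSL}(2,p)$, with $p\equiv5\pmod8$ and $p\ge13$. For its ordinary and modular representations we refer to [Bo] and [Bu]. Let $T$ and $S$ be cyclic subgroups of orders
$$r=(p-1)/2,\qquad s=(p+1)/2 .$$
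Then $|G|=2prs$, and $T$ and $S$ generate $G$. Let $R$ be either of them. Every nontrivial subgroup of $R$ has the same normalizer in $G$, a dihedral group containing $R$ with index two. If $St$ is the Steinberg character, of degree $p$, a comparison of values gives the classical identity
$$ {\rm Ind}_T^G1-{\rm Ind}_S^G1=2\,St. \tag{2}$$

We build $M$ from its quotient. Let $O$ be a closed orientable smooth 4-orbifold, with a surjection $\pi_1^{\rm orb}(O)\to G$ that is injective on the local groups. The associated cover is a smooth $G$-manifold. Its Euler characteristic is $|G|\chi^{\rm orb}(O)$, and its first homology is the abelianization of the kernel.

Suppose that $\gamma\in\pi_1^{\rm orb}(O)$ has image of order $n$ in $G$. Represent $\gamma$ by an embedded loop in the regular part, and replace its neighbourhood $S^1\times D^3$ by $(D^2/\mathbb Z_n)\times S^2$. This *surgery on $\gamma$* adds the relation $\gamma^n=1$ and increases $\chi^{\rm orb}$ by $2/n$. The new orbifold again has a surjection to $G$ that is injective on the local groups.

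Let $V$ be the 3-dimensional handlebody of genus two. Let $T$ act on $\partial(D^3\times D^2)$ and $S$ on $\partial(V\times D^2)$, in both cases by rotating $D^2$. Let $O_0$ be the connected sum of the two quotients at regular points. Then
$$\pi_1^{\rm orb}(O_0)=T*(S\times F_2),\qquad \chi^{\rm orb}(O_0)=\frac2r-\frac2s-2 .$$
We map this group onto $G$ by sending the free group $F_2$ to $1$. The abelianized kernel is
$$H=\mathbb Z[G/S]^2\oplus H',$$
where $H'$ is the abelianized kernel of $T*S\to G$. There is an exact sequence
$$0\to H'\to\mathbb ZG\to\mathbb Z[G/T]\oplus\mathbb Z[G/S]\to\mathbb Z\to0 .$$
By (2), the character of $H$ is ${\rm reg}+1-2\,St$, where ${\rm reg}$ is the regular character.

For $h\in H$, perform a surgery on an element of the kernel representing $h$. The resulting $G$-manifold $M_h$ satisfies
$$\chi(M_h)=|G|\left(\frac2r-\frac2s\right)=4p,\qquad H_1(M_h)=X_h:=H/\mathbb ZGh .$$
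By Poincaré duality, the total mod $\ell$ Betti number of $M_h$ is $4p+4\dim X_h/\ell X_h$.

We call $h$ *good at $\ell$* if $X_h/\ell X_h$ has dimension at most $Cp$, and each simple module occurs at most $C$ times in its head, that is, in its largest semisimple quotient. Here $C$ is a fixed, sufficiently large absolute constant. The condition depends only on $h$ modulo $\ell H$. We need an element that is good at every prime; the condition on the head will be used in Section 4.

**Lemma 7.** *For every prime $\ell$ dividing $|G|$, some $h\in H$ is good at $\ell$.*

*Proof.* Let $k=\overline{\mathbb F}_\ell$. For a simple $kG$-module $L$, let $P(L)$ be its projective cover, and put
$$\varepsilon(L)=\dim{\rm Hom}_G(H,L)-\dim L.$$
Choosing $h$ modulo $\ell$ means choosing a homomorphism from $\mathbb F_\ell G$ to $H/\ell H$. We may prescribe it separately on each indecomposable projective summand. So we can arrange that
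$$X_h\otimes k\ \text{ is a quotient of }\bigoplus_{\varepsilon(L)>0}P(L)^{\varepsilon(L)}. \tag{3}$$

Write $h^i$ for $\dim H^i$. The five-term sequence of $T*S\to G$ and the Mayer–Vietoris sequence of $T*S$ give
$$\varepsilon(L)=\dim L^S-\dim L^T+\dim L^G+h^1(T,L)+h^1(S,L)-h^1(G,L)+\kappa(L), \tag{4}$$
where $\kappa(L)$ is the dimension of the kernel of $H^2(G,L)\to H^2(T,L)\oplus H^2(S,L)$.

Suppose first that $\ell=p$. The modules $k[G/T]$ and $k[G/S]$ are projective, and (2) gives $\dim L^S\le\dim L^T$. Hence $\varepsilon(L)\le\dim L^G+h^2(G,L)$. Since the Sylow $p$-subgroup is cyclic, the terms of the minimal projective resolution of $k$ are indecomposable. So $\sum_L h^2(G,L)=1$. Every $P(L)$ has dimension at most $2p$, and (3) gives the assertion.

Now let $\ell\ne p$. If $Q\subset R$ has order $\ell$, with $R=T$ or $S$, then the fixed point set of $Q$ on $G/R$ is $N_G(R)/R$. The corresponding permutation module lies in the principal block of $N_G(Q)$. By the Brauer construction and Brauer's third main theorem, all nonprojective summands of $\mathbb Z_\ell[G/R]$ lie in the principal block of $G$.

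The character $St$ lies in that block too. By (2), the parts of $k[G/T]$ and $k[G/S]$ outside the principal block are therefore isomorphic projective modules. Consequently $\varepsilon(L)=0$ for all $L$ outside the principal block. For the principal block we distinguish three cases.

*a) $\ell=2$.* The block has four ordinary characters, of degrees $1$, $p$, $s$, $s$. It has three simple modules, which are the composition factors of the reduction of $St$. Their projective covers have dimension at most $2p+2$ and composition length at most eight. Hence $h^2(G,L)\le64$.

Since $S$ has odd order and two orbits on the projective line, $h^1(S,L)=0$ and $\dim L^S\le1$. Since $T$ is cyclic, $h^1(T,L)\le\dim L^T$. So $\varepsilon(L)\le66$, and (3) applies.

*b) $\ell$ divides $s$.* Here $\kappa=0$, because $S$ contains a Sylow $\ell$-subgroup. The simple modules of the block are $k$ and a module $W$ of dimension $p-1$. The permutation module on the projective line is $P(k)$, and it is uniserial with factors $k,W,k$. Formula (4) gives $\varepsilon(k)=2$.

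The group $T$ has four orbits on the projective line, so $\dim W^T=2$. The group $S$ has two free orbits. Thus the restriction of $W$ to $S$ is the sum of $kS$ and the quotient of the augmentation ideal of $kS$ by the norm element. This gives $\dim W^S=2$ and $h^1(S,W)=1$. Since $h^1(G,W)\ge1$, we get $\varepsilon(W)\le0$. By (3), $X_h\otimes k$ is a quotient of $P(k)^2$, which has dimension $2p+2$.

*c) $\ell$ is odd and divides $r$.* Again $\kappa=0$. The simple modules of the block are $k$ and $St$, and the permutation module on the projective line is $k\oplus St$. We have $h^1(G,k)=0$. Shapiro's lemma, applied to a Borel subgroup, gives $h^1(G,St)=1$. The restriction of $St$ to $T$ is $k\oplus(kT)^2$, and $\dim St^S=1$. So (4) gives
$$\varepsilon(k)=2,\qquad\varepsilon(St)=-2.$$

In this case $P(k)$ may be large, but two copies of $P(St)$ in the regular module were not needed for (3). Before they are used, the cokernel $X$ is a quotient of $P(k)^2$. The head of ${\rm rad}\,P(k)$ is $St$, so the head of ${\rm rad}\,X$ is a quotient of $St^2$. We choose the map on the two remaining copies of $P(St)$ so that their images generate ${\rm rad}\,X$. The final cokernel has dimension at most two. ∎

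**Lemma 8.** *Let $n=|G|$ and $h_0\in H$. Some $h\in h_0+nH$ is good at all primes not dividing $n$.*

*Proof.* Add to $H$ two lattices with character $St$. It suffices to treat the enlarged lattice $H^+$, of character ${\rm reg}+1$, since the element found can then be projected to $H$.

The ring $\mathbb Z[1/n]G$ is a product of maximal orders $\Lambda_i$, and $H^+[1/n]$ splits accordingly into summands $H_i$. We choose the components $h_i\in H_i$ of $h$ separately. The required congruence holds as soon as each $h_i$ is close enough to the corresponding component of $h_0$ at all primes dividing $n$. The component belonging to the trivial character has rank two, and there we make any such choice.

All Schur indices of $G$ are one [J]. For each of the other components we can therefore write
$$\Lambda_i={\rm End}_{\mathcal O}(A),\qquad H_i={\rm Hom}_{\mathcal O}(B,A).$$
Here $\mathcal O$ is the ring of integers of a number field $K$ with $n$ inverted, and $A,B$ are projective $\mathcal O$-modules of the same rank $d$, with $2\le d\le p+1$.

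We claim that, for infinitely many prime ideals $\mathfrak q$ of degree one, $h_i$ can be chosen injective with cokernel $\mathcal O/\mathfrak q$. First approximate the given component by an isomorphism $B\otimes K\to A\otimes K$, and use it to identify the two spaces. By Dirichlet's theorem for ray classes, there are infinitely many $\mathfrak q$ of degree one for which
$$a\det B=\mathfrak q\det A$$
with some $a\in K^*$ that is as close to $1$ as we wish at all primes dividing $n$.

Choose $A'\subset A$ with $A/A'\cong\mathcal O/\mathfrak q$, and put $g_1={\rm diag}(a,1,\dots,1)$. The lattices $g_1B$ and $A'$ have the same determinant. By strong approximation for ${\rm SL}_d$ [PR], there is $g_2\in{\rm SL}_d(K)$, close to $1$ at all primes dividing $n$, with $g_2g_1B=A'$. Then $h_i=g_2g_1$ proves the claim.

For this choice, $H_i/\Lambda_ih_i$ is a simple module of dimension $d$ over the prime field $\mathcal O/\mathfrak q$. We choose the ideals $\mathfrak q$ for the various components with distinct residue characteristics. For every $\ell$ not dividing $n$, the cokernel modulo $\ell$ then consists of at most two trivial modules and at most one further simple module, of dimension at most $p+1$. ∎

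By Lemma 7 and the Chinese remainder theorem, some $h_0$ is good at all primes dividing $|G|$. Lemma 8 changes it into an element $h$ that is good at every prime. Then $\chi(M_h)=4p$ and $\beta(M_h)\le Cp$, which proves Theorem 3.

## 4. Proof of Theorem 4

We keep the notation of Section 3. Let $U$ be a Sylow $p$-subgroup normalized by $T$. The group $T$ acts on $U$ through a faithful character $\alpha:T\to\mathbb F_p^*$. The simple modules in characteristic $p$ are $L_0,\dots,L_r$, where $L_j$ has dimension $2j+1$ and weights $\alpha^{-j},\dots,\alpha^j$. Let $N_T$ and $N_S$ be the sums of the elements of $T$ and of $S$ in $\mathbb ZG$.

**Lemma 9.** *Let $X$ be a finitely generated $\mathbb ZG$-module. Suppose that, for every prime $\ell$, each simple module occurs at most $e$ times in the head of $X/\ell X$. Then there are $y_1,\dots,y_{2e}\in X$ such that the elements $N_Ty_j$ and $N_Sy_j$ generate $X$.*

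*Proof.* We first check that $N_T$ or $N_S$ acts nontrivially on every simple module $L$. For the trivial module this holds because $r$ and $s$ are coprime. In characteristic $p$, every $L_j$ has the trivial weight, and $r$ is prime to $p$. In any other characteristic, a nontrivial $L$ contains a nontrivial character of $U$ after extension of scalars. The $T$-orbit of this character is free, so the restriction of $L$ to $T$ has a free summand.

For each $L$ choose $v_L\in L$ that is not annihilated by both norms. Given finitely many primes $\ell$, decompose the heads of the modules $X/\ell X$ into simple modules. For $j\le e$, choose $y_j\in X$ whose image is $v_L$ in the $j$-th copy of each $L$ and zero in the other copies. The elements $N_Ty_j$ and $N_Sy_j$ generate all these heads. By Nakayama's lemma, the quotient of $X$ by the submodule they generate is finite, of order prime to the given primes.

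Apply this first to a single prime, and then to the resulting finite quotient and all primes dividing its order. ∎

*Proof of Theorem 4 i).* Let $M_h$ be the manifold constructed in Section 3. Lemma 9 applies to $X_h=H_1(M_h)$, with an absolute constant $e$.

The groups $T$ and $S$ lift to finite subgroups of the orbifold fundamental group of $M_h/G$. Let $\rho$ generate the lift of $R\in\{T,S\}$, and let $y$ be an element of the kernel of the map to $G$. Then $y\rho$ has image of order $|R|$ in $G$, and
$$(y\rho)^{|R|}=\prod_{i=0}^{|R|-1}\rho^iy\rho^{-i}.$$
So surgery on $y\rho$ divides the first homology by the submodule generated by $N_Ry$. It increases the Euler characteristic by $2|G|/|R|\le2p(p+1)$.

After at most $4e$ such surgeries we reach a smooth $G$-manifold $M$ with $H_1(M)=0$ and
$$b_2(M)=\chi(M)-2\le4p+8e\,p(p+1).\qquad\blacksquare$$

For the lower bound we compare weights in the equivariant cohomology spectral sequence. A comparison of this kind is also used in [CPS].

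**Lemma 10.** *Let $G$ act on $M$, with $H_1(M)=0$ and $p$ large. Then $L_1$ or $L_3$ is a composition factor of $H^2(M;\mathbb F_p)$.*

*Proof.* There is a $T$-equivariant spectral sequence in Tate cohomology,
$$E_2^{i,t}=\hat H^i(U;H^t(M;\mathbb F_p))\ \Longrightarrow\ \hat H_U^{i+t}(M;\mathbb F_p)\cong\hat H^{i+t}_U(M^U;\mathbb F_p).$$
Its nonzero rows have $t\in\{0,2,4\}$, and the coefficients in rows $0$ and $4$ are $L_0$.

The module $L_r$ is projective. For $j<r$, the module $L_j$ is a single nonprojective Jordan block for $U$. Its Tate cohomology groups are one-dimensional, and
$$\hat H^{-2i}(U;L_j)\ \text{has weight }\alpha^{i+j},\qquad\hat H^{-2i-1}(U;L_j)\ \text{has weight }\alpha^{i-j}.$$

Suppose that $M^U$ is empty. Then $E_2^{0,0}$, of trivial weight, is killed by a differential from $E^{-3,2}$ or from $E^{-5,4}$. The latter has weight $\alpha^2$. So the trivial weight occurs in $E_2^{-3,2}$, and this requires a composition factor $L_1$.

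Suppose that $M^U$ is not empty. The stabilizer in $T$ of a component of $M^U$ permutes freely the nontrivial normal eigenvalues of a generator of $U$, so its order divides four. Hence $\alpha^4$ is a weight of $H^0(M^U;\mathbb F_p)$, and so of the abutment in total degree zero. The terms $E_2^{0,0}$ and $E_2^{-4,4}$ have weights $1$ and $\alpha^2$. So $\alpha^4$ occurs in $E_2^{-2,2}$, and this requires a composition factor $L_3$. ∎

*Proof of Theorem 4 ii).* The group $H^2(M;\mathbb Z)$ is torsion-free. By Lemma 10, some irreducible constituent of $H^2(M;\mathbb C)$ has $L_j$ in its reduction modulo $p$, with $j=1$ or $3$.

By the decomposition matrix [Bu], for large $p$ exactly two irreducible characters contain this $L_j$. One has degree $p+1$ and belongs to a character of $T$ of order $r/\gcd(r,j)$. The other has degree $p-1$ and belongs to a character of $S$ of order $s/\gcd(s,j+1)$. In both cases this order $m$ is at least $p/8$.

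The constituent therefore has $\varphi(m)/2\ge cp/\log\log p$ distinct Galois conjugates, where $\varphi$ is Euler's function. All of them occur in $H^2(M;\mathbb C)$, because this representation is rational. Hence $b_2(M)\ge cp^2/\log\log p$. ∎
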